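# Sharp thresholds for capable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group is capable if it is isomorphic to $H/Z(H)$ for some group $H$. We prove three sharp numerical results on capability.

1. The least number of relations of a non-capable $n$-generator group of class two and exponent $p$ is $n+(2+o(1))\,n/\log_2 n$ when $p\ge \frac14\log_2 n$. The lower bound holds for every odd $p$. The best previous lower bound had order $n^{2/3}$.
2. A random such group with derived subgroup of order $p^m$ is, with high probability, capable if and only if $m>(n-1)(n-2)/6$.
3. Every capable group with $1<|G'|<\infty$ satisfies $|G:Z(G)|\le |G'|^{(\log_p|G'|+3)/2}$, where $p$ is the least prime dividing $|G'|$. Equality is attained for every prime power $|G'|$.

## 1. Introduction

P. Hall [Ha] asked which groups are capable. Bacon and Kappe [BK] singled out the groups of class two and odd prime exponent as the case to attack first. Magidin [M1] translated this case into linear algebra. He proposed closing the gap between the necessary and the sufficient numerical conditions for capability.

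Let $p$ be odd, and let $G$ be a finite group of class at most two and exponent $p$, with
$$|G:G'|=p^n,\qquad |G'|=p^m .$$
In this variety $G$ has a minimal presentation with $n$ generators and $\binom n2-m$ relations. For $n\ge4$, let $\rho_p(n)$ be the least number of relations of a non-capable such group.

### Previous results

The best results known to us are the following.

* **Sufficient condition.** Magidin [M2] proved that $G$ is capable if $f\big(\binom n2-m+1\big)<n$, where $f\big(\binom T2+s\big)=\binom T3+\binom s2$ for $0\le s\le T$. This gives $\rho_p(n)\ge(\frac12-o(1))(6n)^{2/3}$. He also determined the capable groups with $n\le5$.
* **Examples.** Central products give $\rho_p(n)\le 2n-3$. Magidin's amalgamated coproducts [M3] give $\rho_p(n)\le 3n/2-1$ when $4\mid n$.
* **Necessary condition.** Heineken and Nikolova [HN] proved that $n\le m(m+3)/2$ if $G$ is capable and $Z(G)=G'$.
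* **Arbitrary groups.** Isaacs [I] bounded $|G:Z(G)|$ in terms of $|G'|$ for finite capable groups. Podoski and Szegedy [PS1] proved $|G:Z(G)|\le|G'|^{2\log_2|G'|}$ for all capable groups with $G'$ finite, which is best possible up to the constant in the exponent. In [PS2] they gave a bound involving the rank of $G'$.

### New results

**Theorem A.** Let $p$ be an odd prime, $n\ge4$ and $L=\log_2(3n)$. Then
$$\rho_p(n)\ \ge\ n-1+\frac{2n}{L+\sqrt L}.$$
Also $\rho_p(n)\le(1+1/k)\,n+4^k$ for every integer $k$ with $2\le k\le\min(2p-2,\,n/2)$. Consequently, uniformly for $p\ge\frac14\log_2n$,
$$\rho_p(n)=n+(2+o(1))\frac{n}{\log_2 n}\qquad(n\to\infty).$$

Thus the best criterion that is independent of $p$ is determined to second order. For fixed $p$, the theorem places $\rho_p(n)/n$ asymptotically between $1$ and $1+1/(2p-2)$. We do not determine the limit in that case.

A *random group of type* $(n,m)$ is obtained by choosing the space of relations uniformly among the subspaces of codimension $m$ in $\Lambda^2\mathbb F_p^n$.

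**Theorem B.** There are absolute constants $C,\gamma>0$ such that the following holds for all odd primes $p$, all $n\ge6$ and all $1\le m\le\binom n2$. With probability at least $1-Cp^{-\gamma n}$, a random group of type $(n,m)$ is capable if $m>(n-1)(n-2)/6$, and is not capable otherwise.

So the transition takes place between two consecutive values of $m$, whether $p$ or $n$ tends to infinity. The resulting picture is as follows.

| Range of $m\ge1$ | Capable groups of type $(n,m)$ |
|---|---|
| $m>\binom n2-\rho_p(n)$ | all |
| $(n-1)(n-2)/6<m\le\binom n2-\rho_p(n)$ | almost all, but not all |
| $m\le(n-1)(n-2)/6$ | almost none |
| $m(m+3)/2<n$ | none with $Z(G)=G'$ [HN] |

Our last theorem shows that the bound in the final row needs no hypothesis on class, exponent or solvability.

**Theorem C.** Let $G$ be any capable group with $1<|G'|<\infty$, and let $p$ be the least prime dividing $|G'|$. Then
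$$|G:Z(G)|\le|G'|^{(\log_p|G'|+3)/2}.$$
For every prime $p$ and every $m\ge1$, equality holds for some finite capable group with $|G'|=p^m$.

In particular, the optimal leading constant in the Podoski–Szegedy bound is $1/2$.

## 2. The linear criterion

In Sections 2–4, $p$ is odd. Let $G$ be as above, with $n\ge2$, and put $U=G/G'$. Let $J\subseteq G'\otimes U$ be spanned by the elements $[x,y]\otimes z+[y,z]\otimes x+[z,x]\otimes y$. We use the following known criterion ([M2, §§2–3]; see also [E]):

> $G$ is capable if and only if no nonzero $q\in G'$ satisfies $q\otimes U\subseteq J$.

Put $V=U^*$. The commutator map identifies $(G')^*$ with an $m$-dimensional subspace $K\subseteq\Lambda^2V$, the annihilator of the relations. Every subspace $K$ arises from a group, which we call $G_K$. We write exterior products by juxtaposition.

The annihilator of $J$ is the kernel of the multiplication map $\mu:K\otimes V\to\Lambda^3V$. Hence $q\otimes U\subseteq J$ if and only if $\ker\mu\subseteq q^\perp\otimes V$. This gives the following restatement.

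**Proposition 2.1.** The following are equivalent.

1. $G_K$ is not capable.
2. $\ker\mu\subseteq K_0\otimes V$ for some hyperplane $K_0$ of $K$.
3. $K=K_0\oplus\langle\lambda\rangle$, where $\lambda v\notin K_0V$ for all nonzero $v\in V$.

Condition 3 persists when $K_0$ is replaced by a subspace. So non-capable groups of type $(n,m)$ exist exactly when $1\le m\le\binom n2-\rho_p(n)$.

## 3. Proof of Theorem A

The lower bound comes from an inequality for modules over an exterior algebra.

**Theorem 3.1.** Let $V$ be a finite-dimensional vector space over any field. Let $M=M_0\oplus M_1\oplus M_2$ be a finite-dimensional graded $\Lambda V$-module with $\dim M_0=n\ge1$. If some $\lambda\in\Lambda^2V$ acts injectively on $M_0$, then
$$\dim M_1\ge n+\frac{2n}{L+\sqrt L},\qquad L=\log_2(3n).$$

We will replace $M$ by an extremal multigraded module. Extremality forces the variables to act with large total rank, and an isoperimetric inequality bounds that rank from above. We begin with the inequality, a variant of the edge-isoperimetric inequality for the cube. Let $\varepsilon_1,\dots,\varepsilon_N$ be the standard basis of $\mathbb Z^N$.

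**Lemma 3.2.** Let $A,B$ be $\mathbb Z^N$-graded spaces of dimensions $x,y$, with $s=x+y\ge1$. Let $e_i:A\to B$ be linear maps of degree $\varepsilon_i$. For every $\tau>0$,
$$\sum_{i=1}^N\operatorname{rk}e_i\le\frac{1+\tau}{4}\,s\log_2s+\frac{xy}{4\tau s}.$$

*Proof.* Use induction on $s$. If only one weight occurs in $A\oplus B$, every $e_i$ is zero. Otherwise some condition $w_i\le d$ splits the occurring weights $w$ into two nonempty classes. Use one prime for the lower class and two primes for the upper class.

All the maps respect this splitting, except for the block $A'\to B''$ of $e_i$. That block has rank at most $\min(x',y'')$. Put $h=s's''/s$ and $\theta=x'/s'-x''/s''$. Then
$$\min(x',y'')\le\frac{s''x'+s'y''}{s}=h(1+\theta)\le(1+\tau)h+\frac{h\theta^2}{4\tau}.$$
The binary entropy satisfies $H_2(u)\ge4u(1-u)$, so
$$4h\le s\log_2s-s'\log_2s'-s''\log_2s''.$$
Also $h\theta^2=xy/s-x'y'/s'-x''y''/s''$. Adding the inductive bounds for the two classes finishes the proof. ∎

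*Proof of Theorem 3.1.* We may assume that the field $F$ is algebraically closed. Fix a basis $e_1,\dots,e_N$ of $V$. All modules below are finite-dimensional and concentrated in degrees $0,1,2$.

**Step 1: an extremal module.** Call a module $M$ *expanding* if $1\le\dim M_0\le n$ and $\dim V^2X\ge\dim X$ for every subspace $X\subseteq M_0$. The given module is expanding. Let $\beta$ be the least value of $\dim M_1/\dim M_0$ over all expanding modules. It exists because the denominators are bounded. We must show that $\beta\ge1+2/(L+\sqrt L)$. Since $L+\sqrt L>2$, we may assume $\beta<2$.

If $M$ is expanding and $0\neq X\subseteq M_0$, then $X\oplus VX\oplus M_2$ is expanding. Hence
$$\dim VX\ge\beta\dim X\qquad(X\subseteq M_0).\tag{1}$$

Call an expanding module *balanced* if $\dim M_2=\dim M_0$. We claim that a balanced module attains $\beta$. In an expanding module, the subspaces $X$ with $\dim V^2X=\dim X$ are closed under sums, by submodularity of $X\mapsto\dim V^2X$. Let $X_0$ be the largest one. If $\dim M_2>\dim M_0$, factor out a vector of $M_2\setminus V^2X_0$. The quotient is still expanding, and repeating this proves the claim.

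Fix the dimensions $(a,b,a)$ of a balanced module with $b/a=\beta$.

The dual $M_2^*\oplus M_1^*\oplus M_0^*$ of a balanced module is balanced. Indeed, for $X'\subseteq M_2^*$, the space $X=(V^2X')^\perp$ satisfies $V^2X\subseteq X'^\perp$. This gives $\dim V^2X'\ge\dim X'$.

**Step 2: a multigrading.** We show that some balanced module with dimensions $(a,b,a)$ is $\mathbb Z^N$-graded, with $e_i$ of degree $\varepsilon_i$.

Let $P=\operatorname{Hom}(\Lambda^2V\otimes F^a,F^a)$. For $\psi\in P$ define
$$\psi^\flat:V\otimes F^a\to\operatorname{Hom}(V,F^a),\qquad v\otimes x\mapsto\big(u\mapsto\psi(uv\otimes x)\big).$$
Then $M(\psi)=F^a\oplus\operatorname{im}\psi^\flat\oplus F^a$ is a module, with $V$ acting first by $\psi^\flat$ and then by evaluation.

Let $Y\subseteq\mathbb P(P)$ be the closed set defined by $\operatorname{rk}\psi^\flat\le b$. It carries commuting actions of $\Gamma=SL_a\times SL_a$ and of the diagonal torus $T\subseteq GL(V)$.

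By King's criterion [K], a tuple of $a\times a$ matrices is $\Gamma$-semistable exactly when it maps no subspace into a subspace of smaller dimension. So $\psi$ is semistable if and only if $M(\psi)$ is balanced. The module from Step 1 gives a semistable point of $Y$, because its $\psi^\flat$ factors through $M_1$.

The quotient $Y^{ss}/\!/\Gamma$ is therefore nonempty. It is projective, and each fibre of the quotient map contains a unique orbit that is closed in $Y^{ss}$ [MFK]. By Borel's fixed point theorem [B, 10.4], $T$ fixes a point of the quotient. Hence $T$ preserves some orbit $\Gamma[\psi]\subseteq Y^{ss}$.

It follows that the stabilizer of the vector $\psi$ in $GL_a\times GL_a\times T$ maps onto $T$. So does a maximal torus $\widetilde T$ of this stabilizer [B, 11.14]. Thus $M=M(\psi)$ is graded by the character group of $\widetilde T$, and the $e_i$ have linearly independent weights $\varepsilon_i$. Minimality of $\beta$ gives $\dim M_1=b$.

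Split $M$ into direct summands according to the cosets of $\mathbb Z^N=\langle\varepsilon_1,\dots,\varepsilon_N\rangle$, and translate the weights of each summand into $\mathbb Z^N$. Split again according to the value of $\sum_iw_i-k$ on a weight space $M_{k,w}$, and translate again. We obtain a $\mathbb Z^N$-grading in which every weight of $M_k$ has coordinate sum $k$.

**Step 3: the total rank is large.** Let $r_i$ and $r_i'$ be the ranks of $e_i$ on $M_0$ and $M_1$. Put $R=\sum r_i$ and $R'=\sum r_i'$. Let $\bar w^{(k)}$ be the mean weight of $M_k$, counted with multiplicity.

Fix $i$. For $d\in\mathbb Z$ and $k=0,1$ put
$$X_k^d=\bigoplus_{w_i<d}M_{k,w}\ \oplus\ \bigoplus_{w_i=d}\ker(e_i|M_{k,w}).$$
Since $e_i^2=0$ and the $e_j$ anticommute, $VX_0^d\subseteq X_1^d$. By (1), $\dim X_1^d/b\ge\dim X_0^d/a$. For a large integer $D$,
$$\sum_{d=-D}^{D}\frac{\dim X_k^d}{\dim M_k}=D-\bar w^{(k)}_i+\frac{\dim\ker(e_i|M_k)}{\dim M_k}.$$
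Therefore $r_i/a-r_i'/b\ge\bar w_i^{(1)}-\bar w_i^{(0)}$. Summing over $i$ gives $R/a-R'/b\ge1$.

The same argument for the dual module gives $R'/a-R/b\ge1$. Adding the two inequalities,
$$(b-a)(R+R')\ge2ab.\tag{2}$$
In particular $b>a$.

**Step 4: conclusion.** Apply Lemma 3.2 to $(M_0,M_1)$ and to $(M_1,M_2)$, with $s=a+b<3n$ and $\tau=1/(2\sqrt L)$. Since $xy/s\le s/4$, each of $R$ and $R'$ is at most $\frac s4(L+\sqrt L)$. Hence $R+R'\le b(L+\sqrt L)$, and (2) gives $\beta-1\ge2/(L+\sqrt L)$. ∎

### The lower bound in Theorem A

Suppose that $G_K$ is not capable, and take $K_0$ and $\lambda$ as in Proposition 2.1(3). In the algebra $B=\Lambda V/(K_0)$, multiplication by $\lambda$ is injective on $B_1=V$. Moreover $\dim B_2=\binom n2-m+1$. Now apply Theorem 3.1 to $B_1\oplus B_2\oplus B_3$.

### The upper bound in Theorem A

Let $W$ be an $\mathbb F_p$-space with basis $x_1,y_1,\dots,x_k,y_k$, and let $\lambda=\sum x_iy_i$. Since $k\ge2$, multiplication by $\lambda$ is injective on $W$.

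It is also injective on $\Lambda^{k-1}W$, by the usual Lefschetz argument. Let $\partial$ be contraction with the dual form, with its sign chosen so that $\lambda\partial-\partial\lambda=i-k$ on $\Lambda^iW$. Suppose that $0\ne v\in\Lambda^{k-1}W$ and $\lambda v=0$. Induction gives $\lambda\partial^sv=-s^2\partial^{s-1}v$. The least $s$ with $\partial^sv=0$ satisfies $1\le s\le\lceil k/2\rceil<p$, a contradiction.

Put $q=\lceil(n-2k)/\binom{2k}{k-1}\rceil$. Let $M_0$ be a subspace of dimension $n-2k$ in $(\Lambda^{k-1}W)^{\oplus q}$, and put
$$M_1=(\Lambda^kW)^{\oplus q},\qquad M_2=(\Lambda^{k+1}W)^{\oplus q}.$$
Form the graded-commutative algebra $B=\Lambda W\oplus M$, with $M_i$ in degree $i+1$ and $M^2=0$. Then $V=B_1$ has dimension $n$, and $\lambda:B_1\to B_3$ is injective.

Let $K_0$ be the kernel of $\Lambda^2V\to B_2$. The algebra map $\Lambda V\to B$ kills $K_0V$, but it does not kill $\lambda v$ for any $v\ne0$. By Proposition 2.1, $K=K_0\oplus\langle\lambda\rangle$ defines a non-capable group. Its number of relations is less than
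$$\dim B_2\le\binom{2k}2+\Big(1+\frac1k\Big)n+\binom{2k}k\le\Big(1+\frac1k\Big)n+4^k .$$

For the asymptotic formula, take $k=\lfloor\frac12\log_2n-\log_2\log_2n\rfloor$. Then $4^k\le n/(\log_2n)^2$. For large $n$ and $p\ge\frac14\log_2n$, we also have $k\le2p-2$. This proves Theorem A. ∎

When $n\ge2k+2$, these groups satisfy $Z(G)=G'$, because $K$ contains both $\lambda$ and $\Lambda^2M_0$. So the asymptotic result is unchanged if one restricts to groups with $Z(G)=G'$.

## 4. Proof of Theorem B

Let $F=\mathbb F_p$ and $V=F^n$, with basis $e_1,\dots,e_n$ and $n\ge6$. Implied constants are absolute, and $\gamma>0$ is an absolute constant that may decrease from line to line. Put
$$l=\Big\lfloor\frac{(n-1)(n-2)}6\Big\rfloor,\qquad\delta=\binom n3-ln,\qquad\sigma=n-\delta .$$
Then $l\ge n(n-3)/6$. Also $\delta=n/3$ if $3\mid n$, and $\delta=0$ otherwise.

For $\omega_1,\omega_2,\ldots\in\Lambda^2V$ define
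$$S_m=\Big\{(v_i)\in V^m:\sum_{i\le m}\omega_iv_i=0\Big\},\qquad T_m=\{t\in(\Lambda^3V)^*:t(\omega_iV)=0\text{ for all }i\le m\}.$$
We call the elements of $S_m$ *syzygies*. By rank–nullity,
$$|S_m|=p^{mn-\binom n3}|T_m|.\tag{3}$$

Call $(\omega_1,\dots,\omega_m)$ *full* if no nonzero $z\in F^m$ satisfies $\sum z_iv_i=0$ for every syzygy $(v_i)$. By Proposition 2.1, a linearly independent tuple defines a capable group if and only if it is full.

Our strategy is to prescribe many syzygies in advance, prove fullness in that model, and then compare it with the uniform model. This is the planting method familiar from random constraint satisfaction.

### 4.1. Trilinear forms and their centroids

Let $t\ne0$ be an alternating trilinear form on $V$. Let $r(t)\ge3$ be the codimension of its radical $\{v:t(v,\cdot,\cdot)=0\}$.

The *centroid* $C(t)$ consists of the endomorphisms $\phi$ of $V/\operatorname{rad}t$ for which $t(\phi x,y,z)$ is alternating. Equivalently, $\phi$ can be moved freely between the three arguments. Since
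$$t(\phi\psi x,y,z)=t(x,\psi y,\phi z)=t(\psi\phi x,y,z),$$
the centroid is a commutative algebra containing the scalars. Put $c(t)=\dim C(t)$. The Schur–Jacobson bound for commutative matrix algebras [J] gives $c(t)\le r(t)^2/4+1$.

**Lemma 4.1.** To each form $t$ on $F^r$ with zero radical and $c(t)\ge2$ one can assign an integer $a$ with $3\le a\le r/2$ such that
$$c(t)-1\le\min(r^2/4,\ 2ar).$$
This can be done so that at most $2^{O(r)}p^{\binom r3-\Delta}$ forms receive a given $a$, where $\Delta=a(r-a)(r-6)/2$.

*Proof.* Choose $\phi\in C(t)$ maximizing $\min_{\alpha\in F}\operatorname{rk}(\phi-\alpha)$. It is not a scalar. Over $\bar F$, list the nonzero numbers
$$\dim\ker(\phi-\alpha)^s-\dim\ker(\phi-\alpha)^{s-1}\qquad(\alpha\in\bar F,\ s\ge1)$$
as $r_1\ge r_2\ge\cdots$. There are at least two of them, and their sum is $r$.

Each $r_i$ is at least $3$. To see this, fix an eigenvalue $\alpha$. The smallest number in the list belonging to $\alpha$ is the rank of a nonzero polynomial $\psi$ in $\phi$: take the last nonzero power of $\phi-\alpha$ on the generalized eigenspace, and zero on the other generalized eigenspaces. Then $t(\psi\,\cdot,\cdot,\cdot)$ is a nonzero alternating form on $\bar F^r/\ker\psi$, so $\operatorname{rk}\psi\ge3$.

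We now choose $a$.

* If $r_1>r/2$, the corresponding eigenvalue lies in $F$. Put $a=r-r_1$. By the choice of $\phi$, each element of $C(t)$ is a scalar plus a matrix of rank at most $a$. Hence $|C(t)|\le p^{1+2ar}$.
* If $r_1\le r/2$, divide the $r_i$ into two groups with sums $a$ and $r-a$, where $r/3\le a\le r/2$. Then $r^2/4\le2ar$.

This proves the bound on $c(t)$.

The conjugacy class of the algebra $F[\phi]$ is determined by the degrees of the irreducible factors of the characteristic polynomial and their Jordan partitions. So there are $2^{O(r)}$ classes. The centralizer algebra of $\phi$ has dimension $\sum r_i^2$, and at least a proportion $2^{-r}$ of its elements are units. Thus each class contains at most $2^rp^{r^2-\sum r_i^2}$ algebras.

The alternating forms in which $\phi$ can be moved between the arguments are the $F$-linear functionals on $\Lambda^3_{F[\phi]}F^r$. Decomposing into cyclic modules over $\bar F$ shows that this space has dimension $\sum\binom{r_i}3$.

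Put $g(x)=\binom x3-x^2$. Each class therefore accounts for at most $2^rp^{r^2+\sum g(r_i)}$ forms. For $x,y\ge3$,
$$g(x+y)-g(x)-g(y)=xy(x+y-6)/2\ge0.$$
Hence $r^2+\sum g(r_i)\le r^2+g(a)+g(r-a)=\binom r3-\Delta$. ∎

Fix an integer $j$ with $0\le j\le(n-3)/6$. Call a nonzero form $t$ on $V$ *special* if $r(t)<n$, or if $j\ge1$ and $c(t)\ge2$. Put
$$\eta=\sum_{t\text{ special}}p^{-l\,r(t)+j\,c(t)}.$$

**Lemma 4.2.** We have $\eta=O(p^{-\gamma n^2})$ for $n\ge7$, and $\eta=O(p)$ for $n=6$.

*Proof.* There are at most $2p^{r(n-r)}$ possible radicals of codimension $r$. Group the forms by $r=r(t)$ and $c=c(t)$. When $j\ge1$ and $c\ge2$, group them also by the integer $a$ of Lemma 4.1. In the other cases put $\Delta=0$.

Each group contributes at most $2^{O(n)}p^E$, where $E=r(n-r)+\binom r3-\Delta-lr+jc$. Since $6l\ge n(n-3)$,
$$6E\le2r-r(n-r)(n+r-9)-6\Delta+6jc .$$
For $n\ge7$ it suffices to show that $E$ is always negative, and that $E\le-\gamma n^2$ for large $n$.

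Suppose first that $j=0$, so that $3\le r<n$. For $n=6$ the formula gives $E\le1$, as required. For $n\ge7$ we have $(n-r)(n+r-9)\ge4$, and hence $6E\le-(n-1)(n-6)/2$.

Now suppose that $j\ge1$, so that $n\ge9$. Using $6j\le n-3$ we get $6E\le\xi-(n-r)\kappa$, where
$$\xi=3r-3+(r-3)(c-1)-6\Delta,\qquad\kappa=r(n+r-9)-c\ \ge\ r(n-9)+\tfrac34r^2-1 .$$
For large $n$ and $r<n$, we have $(n-r)\kappa\ge n(n-1)/2$. There are three cases.

* **$c=1$.** Here $r<n$, and $\xi=3r-3\le\frac34(r^2-1)\le\frac34\kappa$.
* **$c\ge2$ and $6\le r\le27$.** Since $a\ge3$,
$$\xi\le3r-3+(r-3)(r^2/4-9r+54).$$
This is negative for $9\le r\le27$. For $r=6,7,8$ it is at most $42$, while $(n-r)\kappa\ge47$.
* **$c\ge2$ and $r\ge28$.** Here $\min(r^2/4,2ar)\le\frac{16}7a(r-a)$, so
$$\xi\le3r-3-\tfrac17a(r-a)(5r-78)\le3r-3-\tfrac37(r-3)(5r-78)\le-\gamma r^2 .$$

In each case the required bounds on $E$ follow. ∎

### 4.2. The planted model

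Let $\mathbb P_j$ be the following distribution. The first $jn$ forms are divided into $j$ blocks of $n$ forms. Each block $(\omega'_1,\dots,\omega'_n)$ is uniform among the solutions of $\sum\omega_i'e_i=0$. The remaining forms are uniform, and all these choices are independent. Thus $\mathbb P_0$ is the uniform distribution.

For $m\ge jn$ the blocks supply $j$ independent syzygies, so $\dim S_m\ge j$. We claim that for $t\ne0$ and $m\ge jn$,
$$\mathbb P_j(t\in T_m)=p^{-m\,r(t)+j\,c(t)}.\tag{4}$$

A uniform form must satisfy $r(t)$ independent linear conditions. A block is a uniform element of the kernel of $\Lambda^2V\otimes V\to\Lambda^3V$. The conditions on a block are the functionals
$$xy\otimes z\mapsto t(x,y,\phi z),\qquad\phi\in\operatorname{Hom}(V,V/\operatorname{rad}t),$$
which form a space of dimension $n\,r(t)$. Such a functional vanishes on the whole kernel exactly when it is alternating, that is, when $\phi$ comes from $C(t)$. This proves (4).

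Summing (4) over $t$ gives
$$\mathbb E_j|T_m|\le1+p^{\binom n3-mn+j}+\eta_m,\tag{5}$$
where $\eta_m$ is the expected number of special forms in $T_m$. Here $\eta_l=\eta$ and $\eta_{l+1}\le p^{-3}\eta$. If $jn\le l-1$, then $\eta_{l-1}\le p^n\eta$.

Under $\mathbb P_0$, the first $m\le\binom n2$ forms are linearly independent with probability at least $1/2$, and their span is then uniformly distributed. So it suffices to bound failure probabilities for tuples.

### 4.3. Below the threshold

Take $j=0$. By (3), (5) and Lemma 4.2,
$$\mathbb E_0|S_{l-1}|\le1+p^{-\delta-n}+p^{-\delta}\eta=1+O(p^{-\gamma n}),\qquad\mathbb E_0|S_l|\le1+p^{-\delta}(1+\eta)=O(1).$$
For $n=6$ this uses $\delta=2$.

So $S_{l-1}=0$ with probability $1-O(p^{-\gamma n})$, which settles all $m\le l-1$.

Now let $m=l$. Each syzygy imposes at most $n$ conditions on $z$, so fullness requires $\dim S_l\ge l/n$. By Markov's inequality this has probability $O(p^{-l/n})=O(p^{-\gamma n})$.

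### 4.4. Above the threshold

Call $(\omega_1,\dots,\omega_{l+1})$ *good* if it is full and $T_{l+1}=0$. We will prove
$$\mathbb P_0(\text{good})=1-O(p^{-\gamma n}).\tag{6}$$

This settles every $m\ge l+1$. Indeed, a uniform subspace $K$ of dimension $m$ can be chosen to contain a uniform subspace $K'$ of dimension $l+1$. Suppose that $K'$ has a good basis and that $\ker\mu\subseteq K_0\otimes V$ for some $K_0\subseteq K$. Fullness gives $K'\subseteq K_0$. For any $\omega\in K$ and $v\neq0$ we have $\omega v\in K'V=\Lambda^3V$, and the resulting element of $\ker\mu$ shows that $\omega\in K_0$. Thus $K_0=K$, and $G_K$ is capable.

**Comparison of the models.** Put $h=l-jn$. A $j$-tuple of elements of $V^{l+1}$ is a matrix of size $(l+1)\times jn$. The proportion of such matrices that have rank $jn$ is some $\pi\ge1-p^{-h-1}$. The matrices of rank $jn$ form one orbit under $GL_{l+1}(F)$, and this orbit contains the tuple of planted syzygies. Both $\mathbb P_0$ and goodness are invariant under $GL_{l+1}(F)$.

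Let $Q$ count the $j$-tuples of syzygies that have rank $jn$. A given tuple of rank $jn$ consists of syzygies with probability $p^{-j\binom n3}$. Therefore
$$\mathbb E_0[Q\,1_{\rm good}]=\pi\,p^{j\sigma}\,\mathbb P_j(\text{good}).$$
On the good event, $\dim S_{l+1}=\sigma$ and so $Q\le p^{j\sigma}$. Hence
$$\mathbb P_0(\text{good})\ge(1-p^{-h-1})\,\mathbb P_j(\text{good}).\tag{7}$$

**Failure in the planted model.** By (5), $\mathbb P_j(T_{l+1}\ne0)\le p^{j-\sigma}+p^{-3}\eta$. This is $O(p^{-\gamma n})$, because $\sigma-j\ge n/2$.

If $z$ witnesses that the tuple is not full, the planted syzygies force its first $jn$ coordinates to vanish. Up to scalars there are at most $2p^h$ such vectors $z$. They are all equivalent under linear changes of the last $h+1$ forms. If $z$ is the last coordinate vector, then $\dim S_l=\dim S_{l+1}\ge\sigma$. Together with (7), this gives
$$\mathbb P_0(\text{not good})\le O(p^{-\gamma n})+p^{-h-1}+2p^h\,\mathbb P_j(\dim S_l\ge\sigma).\tag{8}$$

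**First choice of $j$.** Write $n-3=6j+u$ with $0\le u\le5$. Then $un/6\le h\le un/6+1/3$.

We always have $|S_l|\ge p^j$, while (3) and (5) give $\mathbb E_j|S_l|\le p^j+p^{-\delta}(1+\eta)$. By Markov's inequality,
$$\mathbb P_j(\dim S_l\ge\sigma)\le\frac{p^{-\delta}(1+\eta)}{p^\sigma-p^j}\le2p^{-n}(1+\eta).$$
So the last term of (8) is $O(p^{-\gamma n})$. For $n=6$ this uses $h=3$.

This proves (6) when $u\ge1$. When $u=0$ it gives failure probability $O(p^{-1}+p^{-\gamma n})$, which proves (6) for bounded $n$.

**The remaining case: $n\equiv3\pmod6$ and $n$ large.** Take instead $j=(n-9)/6$, so that $h=n$. Put $D=n+\delta+j\ge4n/3$ and $T=T_{l-1}$.

By (3), $\dim T\ge D$. By (5), $\mathbb E_j|T|\le1+p^D+p^n\eta$. Let $\mathcal E$ be the event that $\dim T=D$ and $T$ contains no special form. Markov's inequality and Lemma 4.2 give $\mathbb P_j(\mathcal E^c)=O(p^{-D})$.

On $\mathcal E$ we have $\dim S_{l-1}=j$, and so $\dim S_l=j+\dim A$, where
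$$A=\{x\in V:t(\omega_lx)=0\text{ for all }t\in T\}.$$

Fix linearly independent $x,y\in V$, and write $\iota_xt=t(x,\cdot,\cdot)$. On $\mathcal E$, both $\iota_x$ and $\iota_y$ are injective on $T$. Given the first $l-1$ forms, the probability that $x,y\in A$ is therefore
$$p^{-2D}\,|\iota_xT\cap\iota_yT|\le p^{-2D}\,|\{t\in T:t(x,y,\cdot)=0\}|.$$
The equation $t(x,y,\cdot)=0$ imposes $n-2$ conditions on $t$. By (4), it follows that
$$\mathbb P_j(\mathcal E\text{ and }x,y\in A)\le p^{-2D}(1+p^{D-n+2})\le2p^{2-n-D}.$$

Summing over $x,y$, the expected number of independent pairs in $A$, counted on $\mathcal E$, is at most $2p^{n+2-D}$. If $\mathcal E$ holds and $\dim S_l\ge\sigma$, then $\dim A\ge n/2$, so there are at least $p^n/2$ such pairs. Hence $\mathbb P_j(\dim S_l\ge\sigma)=O(p^{2-D})$. Substituting this in (8) proves (6), and with it Theorem B. ∎

## 5. Proof of Theorem C

Now $p$ may be $2$, and $\log$ means $\log_p$. Commutators are left-normed.

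Write $G=H/Z$ with $Z=Z(H)$, and put $D=H'Z$, so that $D/Z=G'$. By [PS1], $H/Z_2(H)$ is finite. By Baer's theorem [R, 14.5.1], it follows that $\gamma_3(H)$ is finite.

For $N\trianglelefteq H$ put $R(N)=\{g\in H:[g,H]\le N\}$. Then $R(D)=H$ and $R(Z)=Z_2(H)$.

**Lemma 5.1.** Let $N\trianglelefteq H$ with $Z<N\le D$. There is $N_1\trianglelefteq H$ with $Z\le N_1<N$ such that
$$\log|R(N):R(N_1)|\le xy+\frac{y(y+3)}2,\qquad\text{where }x=\log|D:N|,\ \ y=\log|N:N_1|.$$

The right side equals $\Phi(x+y)-\Phi(x)$, where $\Phi(x)=x(x+3)/2$. Applying the lemma repeatedly, from $D$ down to $Z$, gives $\log|H:Z_2(H)|\le\Phi(\log|G'|)$. This is the inequality of Theorem C.

*Proof of Lemma 5.1.* The argument refines the centralizer counts of [HN] and [PS1].

The group $[N,H]\le\gamma_3(H)$ is finite and nontrivial. Choose $Y\trianglelefteq H$ so that $[N,H]/Y$ is a chief factor of $H$, and put $N_1=\{w\in N:[w,H]\le Y\}$. Then $Z\le N_1<N$, so $y\ge1$.

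Write $R=R(N)$ and $R_1=R(N_1)$. From now on work in $H/Y$, keeping the same letters for images. Then $A=[N,H]$ is a minimal normal subgroup, $N_1=N\cap Z(H)$, and
$$R_1=\{g\in R:[g,H,H]=1\}.$$
The three subgroups lemma gives $[D,R]\le A$.

Put $C=C_R(D)$. The group $H$ acts on $C$ through the abelian group $H/D$, and $[C,H]$ lies in the abelian group $C\cap D$. Expanding $g^{uv}=g^{vu}$ therefore gives
$$[g,u,v]=[g,v,u]\qquad(g\in C,\ u,v\in H).\tag{9}$$

**Case 1: $A$ is central.** Then $A$ has prime order, and commutation embeds $R/C$ in $\operatorname{Hom}(D/N_1,A)$. So $\log|R:C|\le x+y$.

Choose $u_1,\dots,u_s\in H$ such that the subgroups $N^{(i)}=C_N(u_1,\dots,u_i)$ descend strictly from $N^{(0)}=N$ to $N^{(s)}=N_1$. Then $s\le y$ and $\log|N^{(i)}:N_1|\le y-i$. Put
$$C_i=\{g\in C:[g,u_1],\dots,[g,u_i]\in N_1\}.$$
By (9), $[C_i,H]\le N^{(i)}$. Hence $C_s\le R_1$. Counting the $C_i$-conjugates of $u_{i+1}N_1$ also gives $|C_i:C_{i+1}|\le|N^{(i)}:N_1|$. Therefore
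$$\log|R:R_1|\le x+y+\sum_{i=0}^{s-1}(y-i)\le x+\frac{y(y+3)}2,$$
which suffices because $y\ge1$.

In the remaining cases $A\cap N_1=1$. So $|A|$ divides $|N:N_1|$, and $\alpha=\log|A|$ is at most $y$.

**Case 2: $A$ is nonabelian.** For $g\in C_R(A)$ we have $[g,H,H]\le A\cap C_H(A)=1$. Thus $C_R(A)\le R_1$.

Write $A=S^k$ with $S$ simple. Finite simple groups are $2$-generated [AG], so $|\operatorname{Aut}A|\le|A|^{2k}$. The order of $S$ has at least four prime factors, counted with multiplicity, so $\alpha\ge4k$. Hence $\log|R:R_1|\le2k\alpha\le y^2/2$.

**Case 3: $A$ is abelian and not central.** We bound three successive indices.

*(i) $\log|R:C_R(A)|\le\alpha$.* The ring $\operatorname{End}_H(A)$ is a finite field $\mathbb F_q$. Let $|A|=q^e$. Since $[N,H]=A$ acts trivially on $A$, the group $N$ acts by scalars.

As $[R,H]\le N$, each element of the image $\bar R\le GL_e(q)$ of $R$ is a common eigenvector for the conjugation action of $H$ on the space of $e\times e$ matrices. At most $e^2$ eigencharacters occur, and elements with the same eigencharacter differ by a scalar. So $|\bar R|\le(q-1)e^2\le q^e$ if $q\ge3$. If $q=2$, only the trivial character occurs, and $\bar R=1$.

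*(ii) $\log|C_R(A):C|\le\alpha(x+y-\alpha)$.* The group $D$ is generated by $AN_1$ and at most $x+y-\alpha$ further elements. Each of these has at most $|A|$ conjugates under $R$, because $[D,R]\le A$.

*(iii) $\log|C:C\cap R_1|\le y$.* We have $[C,H]\le N\cap C$. If $N\cap C$ is central, then $C\le R_1$.

Otherwise $A=[N\cap C,H]\le C$. Then $H$ acts irreducibly and nontrivially on $A$ through an abelian group, so some $u\in H$ has $C_A(u)=1$.

If $w\in N\cap C$ commutes with $u$, then (9) gives $[w,v]\in C_A(u)=1$ for all $v\in H$, so $w$ is central. Now let $g\in C$ satisfy $[g,u]\in N_1$. By (9), every $[g,v]$ commutes with $u$ and is therefore central. So $g\in R_1$. These elements $g$ form a subgroup of index at most $|N:N_1|$ in $C$, which proves (iii).

Adding the three bounds,
$$\log|R:R_1|\le\alpha x+\alpha(y+1-\alpha)+y\le xy+\frac{(y+1)^2}4+y\le xy+\frac{y(y+3)}2 .\qquad∎$$

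**Sharpness.** Let $\mathcal P$ be the $\mathbb F_p$-space of functions on $(\mathbb Z/p^2\mathbb Z)^m$ with basis
$$1,\qquad x_i,\qquad x_ix_j\ (i<j),\qquad\binom{x_i}2 .$$
Let $H=\mathcal P\rtimes(\mathbb Z/p^2\mathbb Z)^m$, where the action is by translation.

Taking differences shows that $H'$ consists of the affine functions and that $H'\cap Z(H)$ consists of the constants. A function in $\mathcal P$ has only constant differences exactly when it is affine. A translation changes every function in $\mathcal P$ by a constant exactly when it is divisible by $p$. Hence
$$Z_2(H)=H'\rtimes(p\mathbb Z/p^2\mathbb Z)^m .$$
So $G=H/Z(H)$ has $|G'|=p^m$ and $|G:Z(G)|=p^{\binom{m+1}2+m}=p^{m(m+3)/2}$. This completes the proof of Theorem C. ∎

## References

[AG] M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, *J. Algebra* 90 (1984), 446–460.

[BK] M. R. Bacon and L.-C. Kappe, On capable $p$-groups of nilpotency class two, *Illinois J. Math.* 47 (2003), 49–62.

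[B] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[E] G. Ellis, On the capability of groups, *Proc. Edinburgh Math. Soc.* 41 (1998), 487–495.

[Ha] P. Hall, The classification of prime-power groups, *J. Reine Angew. Math.* 182 (1940), 130–141.

[HN] H. Heineken and D. Nikolova, Class two nilpotent capable groups, *Bull. Austral. Math. Soc.* 54 (1996), 347–352.

[I] I. M. Isaacs, Derived subgroups and centers of capable groups, *Proc. Amer. Math. Soc.* 129 (2001), 2853–2859.

[J] N. Jacobson, Schur's theorems on commutative matrices, *Bull. Amer. Math. Soc.* 50 (1944), 431–436.

[K] A. D. King, Moduli of representations of finite-dimensional algebras, *Quart. J. Math. Oxford* 45 (1994), 515–530.

[M1] A. Magidin, Capable groups of prime exponent and class two, arXiv:math/0401423.

[M2] A. Magidin, On the capability of finite groups of class two and prime exponent, arXiv:0708.2391.

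[M3] A. Magidin, Embedding groups of class two and prime exponent in capable and non-capable groups, arXiv:0805.4000.

[MFK] D. Mumford, J. Fogarty and F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.

[PS1] K. Podoski and B. Szegedy, Bounds for the index of the centre in capable groups, *Proc. Amer. Math. Soc.* 133 (2005), 3441–3445.

[PS2] K. Podoski and B. Szegedy, On finite groups whose derived subgroup has bounded rank, arXiv:0706.3246.

[R] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.
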